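\documentclass[a4paper,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\renewenvironment{proof}
{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{A Short Proof of the $7n/3$ Lower Bound\\ on the Diameter of the Flip Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Frati proved that the flip graph of the combinatorial triangulations with $n$ vertices has diameter at least $\frac{7n}{3}-34$. We give a shorter, self-contained proof. It keeps Frati's count of the edges that survive a sequence of flips, and obtains the required triangulation, for all $n$ at once, by repeating a single local rule.
\end{abstract}

\section{Introduction} \label{se:introduction}

A {\em triangulation} is a simple graph embedded on the sphere so that every face is bounded by three edges. Only its combinatorial structure matters here, and isomorphic triangulations are identified. A triangulation with $n$ vertices has $3n-6$ edges.

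Let $uvx$ and $uvy$ be the faces on the two sides of an edge $uv$. If $x$ and $y$ are distinct and non-adjacent, then replacing $uv$ with $xy$ gives another triangulation; this operation is a {\em flip}. The {\em flip graph} ${\cal G}_n$ has a node for each $n$-vertex triangulation, and two nodes are adjacent when they are one flip apart.

Wagner~\cite{wagner} showed that ${\cal G}_n$ is connected, and Cardinal et al.~\cite{cardinal} bounded its diameter by $5n+O(1)$; the results in between are surveyed in~\cite{survey}. From below, Komuro~\cite{komuro} obtained $2n-15$ by comparing a triangulation of maximum degree six with one that has two vertices of degree $n-1$. The best lower bound we know of in the literature is due to Frati~\cite{frati}, whose proof is also presented in~\cite{thesis}. The purpose of this note is to simplify that proof.

\begin{theorem}[Frati] \label{th:main}
The diameter of ${\cal G}_n$ is at least $\frac{7n}{3}-34$ for all $n\geq 3$.
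\end{theorem}

Frati's construction has two stages. It takes for granted an auxiliary triangulation of maximum degree six and prescribed order. It then counts the faces of this triangulation and puts a vertex in all of them, all but one, or all but two, according to $n$ modulo $3$. We replace both stages with one rule that reproduces the configuration it is applied to. No auxiliary triangulation, face count, or distinction of residues is needed, and the verification involves the degrees of just four vertices. We also count directly in the last triangulation of a flip sequence, in place of Frati's two lemmas on vertex bijections.

The underlying strategy is not new: the triangulation we obtain belongs to Frati's family, and the closing count is his. That count combines Komuro's degree argument with a classical way of excluding long paths from triangulations (see~\cite{brown}). We use none of the cited results in the proof.

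\section{Proof of the Main Result} \label{se:proof}

The bound is negative for $n\leq 4$, so let $n\geq 5$. We exhibit two $n$-vertex triangulations that are far apart. One is the {\em double wheel} $W$, which consists of a cycle on $n-2$ vertices, the {\em rim}, and two {\em poles}, each adjacent to the whole rim. The other is provided by the next lemma. To {\em fill} a face means to place a new red vertex in it and join that vertex to the three corners; this turns a triangulation into a triangulation.

\begin{lemma} \label{le:rule}
There is an $n$-vertex triangulation $G$, with red and blue vertices, in which every degree is at most $12$, every edge has a blue end, and at most $\frac n3+2$ vertices are blue.
\end{lemma}

\begin{proof}
Start with a blue triangle and fill both of its faces. We now have
\begin{center}
$(*)$\quad a red vertex $v$ of degree $3$ whose neighbors $x,y,z$ are blue and have degrees at most $6,8,10$.
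\end{center}
Apply the following rule (see Fig.~\ref{fig:rule}): {\em color $v$ blue, then fill the three faces around it.} The degrees of $v,x,y,z$ become at most $6,8,10,12$, respectively, and no other old vertex gains an edge. Hence $(*)$ holds for the new vertex in the face $vxy$, and we can repeat the rule there. Stop as soon as there are $n$ vertices, even in the middle of an application.

No degree ever exceeds $12$, and every edge has a blue end from the moment it is created. There are three blue vertices at the start, and one more for each of the $\lceil\frac{n-5}{3}\rceil\leq\frac n3-1$ applications of the rule.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,
 bl/.style={circle,draw,fill=blue!25,inner sep=0pt,minimum size=4.2mm},
 rd/.style={rectangle,draw,fill=red!30,inner sep=0pt,minimum size=3.4mm}]
\node[bl] (x) at (0,0) {$x$};
\node[bl] (y) at (5,0) {$y$};
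\node[bl] (z) at (2.5,3.9) {$z$};
\node[rd] (v) at (2.5,1.4) {$v$};
\draw (x)--(y)--(z)--(x) (v)--(x) (v)--(y) (v)--(z);
\draw[->,thick] (5.3,1.9)--(6.7,1.9);
\begin{scope}[xshift=7cm]
\node[bl] (X) at (0,0) {$x$};
\node[bl] (Y) at (5,0) {$y$};
\node[bl] (Z) at (2.5,3.9) {$z$};
\node[bl] (V) at (2.5,1.4) {$v$};
\node[rd] (A) at (2.5,0.5) {$v'$};
\node[rd] (B) at (1.7,1.75) {};
\node[rd] (C) at (3.3,1.75) {};
\draw (X)--(Y)--(Z)--(X) (V)--(X) (V)--(Y) (V)--(Z)
 (A)--(V) (A)--(X) (A)--(Y)
 (B)--(V) (B)--(X) (B)--(Z)
 (C)--(V) (C)--(Y) (C)--(Z);
\end{scope}
\end{tikzpicture}
\caption{The rule; circles are blue and squares are red. In the next application, $v',v,x,y$ play the roles of $v,x,y,z$.}
\label{fig:rule}
\end{figure}

Suppose that $k$ flips turn $G$ into a copy of $W$, the vertices keeping their colors throughout. A flip deletes only one edge, so at least $3n-6-k$ edges of $G$ are present in this copy. At most $2\cdot 12$ of them meet a pole, by the degree bound. The others lie on the rim and have a blue end, so there are at most two of them for each blue vertex. Therefore
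\[
3n-6-k\;\leq\;24+2\Bigl(\frac n3+2\Bigr),
\]
that is, $k\geq\frac{7n}{3}-34$. Theorem~\ref{th:main} follows.

\section{Conclusions} \label{se:conclusions}

The rule shows where the coefficient $\frac73$ comes from. Each application adds three vertices and nine edges, but only one blue vertex, which makes room for only two more edges on the rim. So every three vertices cost $9-2=7$ flips.

The additive constant is easily improved to $-30$. Suppose that there are $b$ blue vertices, $p\leq 2$ of which become poles. Red vertices have degree three in $G$, so the number of edges of $G$ in the copy of $W$ is at most $12p+3(2-p)+2(b-p)\leq 2b+20$. This gives $k\geq\frac{7n}{3}-30$.

A larger coefficient would need a further idea. Frati~\cite{frati} asked whether any two $n$-vertex triangulations can be placed on the same vertex set so as to share $\frac{2n}{3}-O(1)$ edges. A positive answer would mean that counting surviving edges cannot give more than $\frac{7n}{3}+O(1)$ for any pair. As far as we know, the question is still open.

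\end{document}
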